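\documentclass[10pt,letterpaper]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\title{Non--algebraizable singularities: genericity and elementary examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singularity of a holomorphic foliation on $(\C^2,0)$ is algebraizable if it occurs, up to a change of coordinates, in a foliation of a projective surface. We show that a finite jet forces algebraizability exactly when its linear part lies in the Poincar\'e domain or satisfies the Brjuno condition. The generic germ extending any other jet is not algebraizable; for saddle--nodes this was expected by Genzmer and Teyssier. We also give non--algebraizable singularities defined by elementary functions, one of them with rational coefficients.
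\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=P\,dx+Q\,dy$ be the germ of a holomorphic 1--form vanishing at $0\in\C^2$, and let $X_\omega=Q\partial_x-P\partial_y$ be its dual vector field. Two such forms are \emph{equivalent} if $\omega=g\,\phi^*\omega'$ for a local diffeomorphism $\phi$ and a unit $g$, and \emph{formally equivalent} if this holds with $\phi$ and $g$ formal. A form with an isolated singularity is \emph{(formally) algebraizable} if it is (formally) equivalent to a local generator of a foliation on a smooth projective surface.

Genzmer and Teyssier \cite{GT} proved that some saddle--nodes are not equivalent to polynomial ones. They stated the expectation that the non--algebraizable saddle--nodes form a dense $G_\delta$ set; see also \cite{Tey} for a study of genericity in spaces of germs. Calsamiglia and Sad \cite{CS} found uncountably many dicritical germs with no polynomial model. The first concrete example is due to Ram\'{\i}rez \cite{Ram}. It is a singularity of order two whose formal normal form has coefficients generating a field of infinite transcendence degree. In this paper we decide, for every finite jet, whether it extends to a non--algebraizable singularity, and we give examples that need no transcendental coefficients.

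Algebraic singularities come in countably many families of finite dimension. Our plan is to find, near a given form, more independent invariants than such a family has parameters. Depending on the linear part, these are formal invariants, \'Ecalle--Voronin coefficients, or multipliers of small cycles.

An irrational number is a \emph{Brjuno number} if the denominators $q_n$ of its convergents satisfy $\sum q_n^{-1}\log q_{n+1}<\infty$. We say that $\omega$ is of \emph{Poincar\'e--Brjuno type} if the linear part of $X_\omega$ has non--zero eigenvalues whose ratio $\lambda$ either is not a negative real number, or is such that $-\lambda$ is a Brjuno number. Let $\B$ be the Banach space of 1--forms with absolutely summable Taylor coefficients, and let $\B_k(\omega_*)$ be the closed affine subspace of forms with $k$--jet $\omega_*$. Every germ is equivalent, by a homothety, to an element of $\B$.

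\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $\omega_*$ be the $k$--jet of a 1--form vanishing at the origin.
\begin{enumerate}[(a)]
\item If $\omega_*$ is of Poincar\'e--Brjuno type, every germ with $k$--jet $\omega_*$ is algebraizable.
\item Otherwise, all forms in a dense $G_\delta$ subset of $\B_k(\omega_*)$ have an isolated singularity and are not algebraizable.
\item If the linear part of $X_{\omega_*}$ is nilpotent (possibly zero), the subset in \textup{(b)} can be chosen to consist of forms that are not even formally algebraizable.
\end{enumerate}
\end{theorem}

Part (a) is the classical theorem of Poincar\'e, Dulac and Brjuno \cite{Brj,IY}; the new statements are (b) and (c). The hypothesis in (c) is also necessary, since an isolated singularity with non--nilpotent linear part has a polynomial formal normal form.

\begin{corollary}\label{cor:algorithm}
If $\omega_*$ has coefficients in $\Q(i)$ and is not of Poincar\'e--Brjuno type, then it is the $k$--jet of a non--algebraizable singularity whose Taylor coefficients lie in $\Q(i)$ and are computed by an algorithm.
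\end{corollary}

To obtain closed formulas we return to the family studied in \cite{Ram} and look at denominators instead of transcendence, in the spirit of Eisenstein's theorem on algebraic power series. For non--zero numbers $\lambda_j$ with $\lambda_1+\lambda_2+\lambda_3=1$ and for $m\geq1$, put
\[
\omega_0=xy(x-y)\Big(\lambda_1\frac{dx}{x}+\lambda_2\frac{dy}{y}+\lambda_3\frac{d(x-y)}{x-y}\Big),\qquad
\delta_m=\prod_{j=1}^3(1+m\lambda_j)\prod_{l=0}^m(m\lambda_1-l).
\]

\begin{theorem}\label{thm:explicit}
Assume that no $\delta_m$ vanishes. If $\omega_0+\big(\sum_{n\ge2}\beta_nx^n\big)(x\,dy-y\,dx)$ is formally algebraizable, then there is a finitely generated ring $A\subset\C$ such that
\begin{equation}\label{eq:criterion}
\beta_n\in A\big[(\delta_1\cdots\delta_{n-1})^{-1}\big]\qquad\text{for all } n\ge2.
\end{equation}
In particular, whenever $\lambda_1,\lambda_2,\lambda_3\notin\Q$, the form
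\begin{equation}\label{eq:exp}
\omega_0+(e^x-1-x)(x\,dy-y\,dx)
\end{equation}
is not formally algebraizable. Neither is the form with rational coefficients
\begin{equation}\label{eq:sinh}
x(x+y)\,dy-2y^2dx+\Big(\frac{\sinh\sqrt{x}}{\sqrt{x}}-1-\frac{x}{6}\Big)(x\,dy-y\,dx).
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{eq:criterion} puts all the $\beta_n$ in a finitely generated field. Thus Theorem \ref{thm:explicit} contains the theorem of \cite{Ram}, with the tangent cone normalized as it is there. We do not obtain a closed formula for a non--algebraizable saddle--node or saddle: the algorithm of Corollary \ref{cor:algorithm} is an exhaustive search.
\end{remark}

Theorem \ref{thm:main} also limits the scope of positive results. Casale \cite{Cas} and Calsamiglia and Sad \cite{CS} proved algebraizability for classes of dicritical germs with a meromorphic first integral, and Genzmer and Mol \cite{GM} proved that every meromorphic germ in two variables is algebraic in suitable coordinates. Outside the Poincar\'e--Brjuno case, no criterion of this kind can be a condition on a finite jet.

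\section{Algebraic families and holonomy}

We begin by listing the algebraic singularities.

\begin{definition}
For $d\ge1$, let $t=(F_1,\dots,F_d,P,Q)$ be a tuple of polynomials of degree at most $d$ in $x,y,z_1,\dots,z_d$, where the $F_j$ vanish to order at least two at the origin and $P(0)=Q(0)=0$. These tuples form a vector space $\C^D$, with $D=D(d)$. Let $z_t(x,y)$ be the solution of $z=F(x,y,z)$ vanishing at the origin. The \emph{$d$--th family} consists of the forms
\[
\theta_t=P(x,y,z_t)\,dx+Q(x,y,z_t)\,dy,\qquad t\in\C^D.
\]
We denote by $\K_d$ the set of forms $g\,\phi^*\theta_t$ such that $\phi$ is tangent to the identity, $g(0)=1$, the coordinates of $t$ have modulus at most $d$, and the Taylor coefficients of degree $n$ of $\phi$ and $g$ have modulus at most $d^n$.
\end{definition}

The form $\theta_t$ is jointly holomorphic near $\C^D\times\{0\}$, and its Taylor coefficients belong to $\Z[t]$. The set $\K_d$ is compact for the topology of coefficientwise convergence, so $\K_d\cap\B$ is closed in $\B$. Each family is contained in the next, and is stable under linear changes of $(x,y)$ and multiplication by constants. Hence in any relation $\omega=g\,\phi^*\theta_t$ we may, and always will, take $\phi$ tangent to the identity and $g(0)=1$. Then $\omega$ and $\theta_t$ have the same linear part.

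\begin{lemma}\label{lem:families}
A formally algebraizable form is formally equivalent to some $\theta_t$. An algebraizable form belongs to some $\K_d$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,y,z)$ centered at the given point of the surface, with tangent plane $z=0$. Near that point the surface is defined by polynomial equations $z=F(x,y,z)$, with $F$ of order at least two. A foliation on a projective surface is algebraic, so it has a local generator $P\,dx+Q\,dy$ with $P,Q$ in the algebraic local ring. We clear denominators and take $d$ large.
\end{proof}

Suppose now that $X_\omega$ has linear part $L=x\partial_x+\lambda y\partial_y$ with $\lambda\le0$. There is a unique smooth invariant curve tangent to the $x$--axis. The \emph{holonomy} of $\omega$ is the return map on $\{x=r\}$ along the loop of this curve lying over $|x|=r$, for $r$ small. It has multiplier $e^{2\pi i\lambda}$, and its conjugacy class is invariant under equivalences tangent to the identity. In a holomorphic family with linear part $L$, over a relatively compact set of parameters, one can use a single $r$, and the holonomy is then defined on a fixed disc and holomorphic in the parameters. We shall use the following two sets of known results.

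\begin{theorem}[\cite{MR82,MR83}]\label{thm:resonant}
Let $\lambda=-p/q$ with $p\ge0$ and $q\ge1$ coprime, and put $u=x^py^q$. If $\omega$ is not formally equivalent to its linear part, then for some $\nu\ge1$ and $\mu\in\C$ it is formally equivalent to the form $\omega^\circ$ dual to
\[
X^\circ=(1+\mu u^\nu)L+\tfrac1q\,u^\nu y\,\partial_y .
\]
For $k'$ large, the holonomy of any form with the same $k'$--jet as $\omega^\circ$ is formally conjugate to the holonomy of $\omega^\circ$.
\end{theorem}

A germ of diffeomorphism of $(\C,0)$ \emph{has small cycles} if every neighborhood of $0$ contains a periodic orbit other than $\{0\}$.

\begin{theorem}\label{thm:irrational}
Let $\lambda=-\alpha<0$ be irrational, let $\Lambda=e^{2\pi i\lambda}$, and let $q_n$ be the denominators of the convergents of $\alpha$.
\begin{enumerate}[(i)]
\item \textup{(Mattei--Moussu \cite{MM})} The form $\omega$ is equivalent to its linear part if and only if its holonomy is linearizable.
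\item \textup{(P\'erez-Marco--Yoccoz \cite{PMY})} Every germ with multiplier $\Lambda$ is conjugate to the holonomy of a form whose dual vector field has linear part $L$.
\item \textup{(Yoccoz \cite{Yoc})} If $\alpha$ is not a Brjuno number, $\Lambda z+z^2$ is not linearizable.
\item \textup{(P\'erez-Marco \cite{PM93})} If $\sum q_n^{-1}\log\log q_{n+1}<\infty$, every non--linearizable germ with multiplier $\Lambda$ has small cycles.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Write $\B_*=\B_k(\omega_*)$. The forms with an isolated singularity are open in $\B_*$, because finiteness of $\dim\C\{x,y\}/(P,Q)$ is certified by an open condition on a finite jet. They are also dense. Indeed, we may perturb so that $P\ne0$; if the linear form $\ell$ does not divide $P$, then $P$ and $Q+\varepsilon\ell^{k+1}$ are coprime for all but finitely many $\varepsilon$.

It remains to show that the (formally) algebraizable forms are meager. We use only that $\B$ is a Banach space of germs on which the Taylor coefficients are continuous, and which contains all forms converging on some large polydisc. These properties survive a linear change of coordinates, so we may normalize the linear part of $\omega_*$. There are three cases.

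\subsection{Nilpotent linear part}

\begin{proposition}\label{prop:nilpotent}
If $X_{\omega_*}$ has nilpotent linear part, then the forms that are formally equivalent to a member of the $d$--th family are nowhere dense in $\B_*$.
\end{proposition}

\begin{proof}
Give weight $2$ to $x$ and $dx$, and weight $3$ to $y$ and $dy$. We may assume that the linear part of $\omega_*$ is a multiple of $y\,dy$. The formal forms whose $1$--jet is a multiple of $y\,dy$ are exactly those with all terms of weight at least $6$. Let $J_n$ be the space of these forms modulo terms of weight greater than $n$. The number of monomials $x^jy^l$ of weight at most $n$ is $a(n)=(n+3)^2/12+O(1)$, and
\[
\dim J_n=a(n-2)+a(n-3)+O(1).
\]

The formal pairs $(\phi,g)$ with $\phi$ tangent to the identity and $g(0)=1$ act on $J_n$ through an algebraic group. The tangent space to the orbit of $\omega$ is the image of
\[
(Z,h)\longmapsto \mathcal{L}_Z\omega+h\omega,
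\]
where $Z$ is a vector field of order at least two and $h(0)=0$. Terms of $(Z,h)$ of weight greater than $n-6$ do not contribute. So we may regard this map as defined on a space of dimension $a(n-4)+a(n-3)+a(n-6)+O(1)$.

Its rank is lower semicontinuous in $\omega$, so it is maximal at some $\omega$ having a term of weight $6$. Then the lowest weight occurring in $X=X_\omega$ is $1$. Since $\mathcal{L}_{fX}\omega=f\dv(X)\,\omega$, the kernel contains the pairs $(fX,-f\dv X)$ with $f(0)=0$. These span a space of dimension $a(n-7)+O(1)$. Therefore every orbit in $J_n$ has codimension at least
\[
a(n-2)-a(n-4)-a(n-6)+a(n-7)+O(1)=n/6+O(1).
\]
The union of the orbits of the $\theta_t$ that have no term of weight less than $6$ is thus a constructible set of codimension at least $n/6-D+O(1)$. On the other hand, $\B_*$ maps openly onto an affine subspace of $J_n$ of bounded codimension. For large $n$, the forms in question therefore map into a proper algebraic subset of that subspace.
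\end{proof}

\subsection{Saddle--nodes and resonant saddles}

Here we use the first variation of the \'Ecalle--Voronin invariants at a normal form. Computations of this kind go back to Elizarov \cite{Eli}.

\begin{proposition}\label{prop:resonant}
If $X_{\omega_*}$ has linear part $L$ with $\lambda=-p/q\le0$, then $\K_d\cap\B_*$ is nowhere dense in $\B_*$.
\end{proposition}

\begin{proof}
If $X_\omega$ is formally linearizable up to a unit, then $X_\omega+\varepsilon u^jy\partial_y$ is not, for $j\geq1$ and $\varepsilon\neq0$. So it suffices to approximate, by forms outside the closed set $\K_d$, a form $\omega\in\B_*$ that is formally equivalent to some $\omega^\circ$.

\emph{Step 1: a family through $\omega$.} Put $N=q\nu$ and $m=D+3N+1$. Take $k'\ge k$ as in Theorem \ref{thm:resonant}, and an integer $J>\max(k',3\nu,m|\mu|)$. Truncating the formal equivalence, we write $\omega=g\,\phi^*\tilde\omega$, where $g$ and $\phi$ are polynomial and $\tilde\omega$ has the same $k'$--jet as $\omega^\circ$. Let $\eta_n$ be dual to $\frac1q x^nu^Jy\,\partial_y$, and set
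\[
\tilde\omega_s=\omega^\circ+s_0(\tilde\omega-\omega^\circ)+\sum_{n=1}^m s_n\eta_n,\qquad \omega_s=g\,\phi^*\tilde\omega_s,\qquad s\in\C^{m+1}.
\]
The form $\omega_s$ is $s_0\omega$ plus a polynomial form. It lies in $\B_*$ and equals $\omega$ at $e=(1,0,\dots,0)$. Let $K$ be a bounded convex open set containing $0$ and $e$. For a fixed small $r$, let $F_s$ be the $q$--th iterate of the holonomy of $\tilde\omega_s$, $s\in K$. As a coordinate on $\{x=r\}$ we use $y$, translated so that the fixed point is $0$. Each $F_s$ is formally conjugate to $F_0=y+2\pi i\,r^{p\nu}y^{N+1}+\cdots$.

\emph{Step 2: invariants.} Put $\zeta=-1/(\nu u^\nu)+\mu\log u$. When $s_0=0$, the leaves of $\tilde\omega_s$, parametrized by $\sigma=\log(x/r)$, satisfy
\begin{equation}\label{eq:zeta}
\frac{d\zeta}{d\sigma}=1+\sum_{n=1}^m s_nr^ne^{n\sigma}u^{J-\nu}.
\end{equation}
On $\{x=r\}$, fix an inverse branch $y(\zeta)$ on a region $|\zeta|>b$, $|\arg\zeta|<3\pi/4$. There $|y|\asymp|\zeta|^{-1/N}$, and $F_0$ is the translation by $2\pi iq$.

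Let $\mathcal P$ be the set of germs $F=F_0+O(y^{3N+1})$. Such a germ reads $\zeta\mapsto\zeta+2\pi iq+O(\zeta^{-2})$. Hence the limits
\[
\Phi^\pm(\zeta)=\lim_{j\to\pm\infty}\big(F^j(\zeta)-2\pi iqj\big)
\]
exist on a right half--plane, locally uniformly in $\zeta$ and in any holomorphic parameters, and $\Phi^\pm(\zeta)-\zeta\to0$ as $\operatorname{Re}\zeta\to+\infty$. The function $\Phi^+\circ(\Phi^-)^{-1}(\zeta)-\zeta$ has period $2\pi iq$, so it is a power series in $e^{-\zeta/q}$. Let $c_n(F)$ be its coefficient of $e^{-n\zeta}$, and let $c=(c_1,\dots,c_m)$. The map $c$ is holomorphic on holomorphic families in $\mathcal P$. It is invariant under conjugation by any $\psi=y+O(y^{3N+1})$, since this replaces $\Phi^\pm$ by $\Phi^\pm\circ\psi$.

A \emph{marking} of a germ $F$ is a polynomial $\chi$ of degree at most $3N$, with $\chi(0)=0\ne\chi'(0)$, such that $\chi^{-1}\circ F\circ\chi\in\mathcal P$. The germs $F_s$ have markings $\chi_s$ depending holomorphically on $s\in K$. To construct them, first match the coefficient of $y^{N+1}$ by a homothety; this requires an $N$--th root, which exists as $K$ is convex. Then match the coefficient of $y^{N+j}$, for $2\le j\le 2N$ and $j\ne N+1$, by a uniquely determined change $y+ay^j$. The coefficient of $y^{2N+1}$ matches automatically, because $F_s$ and $F_0$ are formally conjugate. By \eqref{eq:zeta} we have $F_s\in\mathcal P$ when $s_0=0$. So, with the right choice of root, $\chi_s=\id$ when $s_0=0$. We obtain a holomorphic map
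\[
C\colon K\to\C^m,\qquad C(s)=c(\chi_s^{-1}\circ F_s\circ\chi_s).
\]

\emph{Step 3: $C$ is a submersion at $0$.} By \eqref{eq:zeta}, the derivative of $\Phi^\pm$ with respect to $s_n$ at $s=0$, for $n\geq1$, is $r^n\int_0^{\pm i\infty}e^{n\sigma}u(\zeta+\sigma)^{J-\nu}d\sigma$. So the derivative of $\Phi^+\circ(\Phi^-)^{-1}$ is $r^nI_ne^{-n\zeta}$, where
\[
I_n=\int e^{n\zeta}u(\zeta)^{J-\nu}\,d\zeta
\]
is taken along a vertical line. Bend the ends of the line to the directions $\arg\zeta=\pm2\pi/3$, integrate by parts, and substitute $\xi=-1/(\nu u^\nu)$. Up to a non--zero factor, $I_n$ becomes Hankel's integral
\[
\int e^{n\xi}\xi^{-w}d\xi=\frac{2\pi i\,n^{w-1}}{\Gamma(w)},\qquad w=\frac{J+n\mu}{\nu}.
\]
This is non--zero because $\operatorname{Re}w>0$. Thus $(\partial C_l/\partial s_n)_{1\le l,n\le m}$ is diagonal and invertible at $0$.

\emph{Step 4: comparison with the $d$--th family.} The parameters $t$ for which $X_{\theta_t}$ has linear part $L$ form an affine space. Cover it by countably many balls, on each of which the $q$--th iterate $G_t$ of the holonomy of $\theta_t$ is holomorphic in $t$. Over each ball, the pairs $(t,\chi)$ such that $\chi$ is a marking of $G_t$ form an analytic set of dimension at most $D+3N<m$. Hence the set $E\subset\C^m$ of all values $c(\chi^{-1}\circ G_t\circ\chi)$ has measure zero.

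If $\omega_s\in\K_d$, then $\chi_s^{-1}\circ F_s\circ\chi_s=\psi^{-1}\circ G_t\circ\psi$ for some $t$ and some local diffeomorphism $\psi$. The $3N$--jet of $\psi$ is then a marking of $G_t$, and $C(s)\in E$ by Step 2. Since $K$ is connected, $C$ is a submersion on a dense open set, so $C^{-1}(E)$ has empty interior. Therefore $\omega_s\notin\K_d$ for some $s$ arbitrarily close to $e$.
\end{proof}

\subsection{Irrational saddles}

In this subsection $X_{\omega_*}$ has linear part $L$, with $\lambda=-\alpha$ and $\alpha>0$ irrational but not a Brjuno number. We first produce small cycles. In the next proof, the use of Bernstein's inequality follows Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM01}, and the inductive choice of coefficients is Cremer's classical device.

\begin{lemma}\label{lem:cycles}
The forms whose holonomy has small cycles are dense in $\B_*$.
\end{lemma}

\begin{proof}
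Every germ $f^\sharp$ with multiplier $\Lambda$ is conjugate to the holonomy of some $\omega^\sharp\in\B_*$. To see this, let $\eta$ be given by Theorem \ref{thm:irrational}(ii). Both $\eta$ and $\omega_*$ are formally linearizable. So we may assume that the $k$--jet of $\eta$ is linear, and there are polynomial $g,\phi$ that carry this linear form to $\omega_*$ up to order $k$. After a homothety, $\eta$ converges on as large a polydisc as we wish, and $\omega^\sharp=g\,\phi^*\eta$ lies in $\B_*$.

Given $\omega\in\B_*$, let $f_s$ be the holonomy of $\omega_s=(1-s)\omega+s\omega^\sharp$, $|s|<2$. We shall choose $f^\sharp$ so that $f_s$ has small cycles for a dense set of $s$.

\emph{Case 1: $\log q_{n+1}=O(q_n\log q_n)$.} As $q_n$ grows at least exponentially, the series in Theorem \ref{thm:irrational}(iv) converges. Take $f^\sharp=\Lambda z+z^2$. By Theorem \ref{thm:irrational}, it suffices to show that if $\omega_s$ is linearizable for all $s$ in a disc, then so is $\omega_1$.

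Let $X$ be a vector field with linear part $L$. Let $\xi=x-\gamma(y)$ be the equation of its separatrix tangent to the $y$--axis, and write $X\xi=U\xi$, so that $U(0)=1$. Since $\alpha$ is irrational, there is a unique formal series $\psi=y+\cdots$ with $X\psi=-\alpha U\psi$. If $\psi$ converges, $X/U$ is linear in the coordinates $(\xi,\psi)$. Conversely, suppose that $X$ is a multiple of $L$ in coordinates $(x',y')$ tangent to $(x,y)$. Then $x'=\xi e^{v}$ with $v(0)=0$, and $\psi=y'e^{\alpha v}$ converges.

The coefficients of $\psi$ are polynomials in the non--linear coefficients of $X$. Replacing $X(z)$ by $X(cz)/c$ multiplies the coefficients of degree $n$, of both $X$ and $\psi$, by $c^{n-1}$. So for $X=X_{\omega_s}$ the coefficients of degree $n$ of $\psi$ are polynomials in $s$ of degree less than $n$. If $\psi$ converges for all $s$ in a disc, Baire's theorem bounds them by $M^n$ on a smaller disc, for some $M$. Bernstein's inequality then gives an exponential bound at $s=1$, as required.

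\emph{Case 2: $\log q'/(q\log q)\to\infty$ as $q=q_n$ runs through an infinite set $S$, where $q'=q_{n+1}$.} For $f^\sharp=\Lambda z+\sum a_jz^j$, the coefficient of $z^{q+1}$ in the $q$--th iterate is
\[
a_{q+1}\Lambda^{q-1}\big(1+\Lambda^q+\dots+\Lambda^{(q-1)q}\big)+\text{a polynomial in }a_2,\dots,a_q.
\]
Since $|\Lambda^q-1|\le2\pi/q'$, the sum in parentheses has modulus at least $1$ for large $q\in S$. So we can choose the $a_j\in\{0,1\}$ inductively so that this coefficient has modulus at least $1/2$ for all large $q\in S$.

We have $|f_s(z)|\le|z|(1+M|z|)$ near $0$, uniformly in $s$. Hence there is $c>0$ such that, for $|z|<c/q$, the first $q$ iterates of $f_s$ are defined and have modulus at most $2|z|$. On this disc the function
\[
H_q(s,z)=\frac{f_s^q(z)-z}{3z}
\]
satisfies $|H_q|\le1$ and $0<|H_q(s,0)|\le3/q'$.

Fix a closed disc $V\subset\{|s|<2\}$, and suppose that $H_q(s,\cdot)$ has no zero for any $s\in V$. Harnack's inequality for $-\log|H_q|$ gives $|H_q(s,z)|\le(3/q')^{1/3}$ for $s\in V$ and $|z|\le c/(2q)$. By the two constants theorem in the variable $s$, we get $|H_q(1,z)|\le(3/q')^\vartheta$ for the same $z$, where $\vartheta>0$ depends only on $V$. Now $f_1$ is conjugate to $f^\sharp$ by a fixed germ. Cauchy's inequality therefore bounds the coefficient of $z^{q+1}$ in $(f^\sharp)^q$ by $(M'q)^{q+1}(q')^{-\vartheta}$, with $M'$ independent of $q$. This is impossible for large $q\in S$.

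Consequently, for each $j$, the set of $s$ such that $H_q(s,\cdot)$ has a zero for some $q\in S$ with $q\ge j$ is dense. It is open by Hurwitz's theorem. For $s$ in the intersection of these sets, which is dense, $f_s$ has small cycles.
\end{proof}

A \emph{cycle} of a form is a loop contained in a leaf, away from the singular set. Its \emph{multiplier} is the derivative of the holonomy along it.

\begin{lemma}\label{lem:few}
Let $\Delta$ be a neighborhood of the origin on which the forms $\theta_t$ are defined, for $t$ in an open subset of $\C^D$. If $m>D$, the tuples in $(\C\setminus\{1\})^m$ formed by the multipliers of $m$ cycles in $\Delta$ of one such $\theta_t$ make up a set of measure zero.
\end{lemma}

\begin{proof}
After a homotopy in its leaf, a cycle is based at a point $z$ of a line $x=c$ or $y=c$, with $c\in\Q(i)$, that is transverse to the leaf at $z$. We may also assume that it follows the complex flow of $X_{\theta_t}$ along a polygonal path in $\C$ whose vertices lie in $\Q(i)$, except for the endpoint $\tau$. There are countably many choices of the line and of the rational vertices. Fix one. Where the multiplier differs from $1$, the equation stating that the path closes up has invertible Jacobian in $(z,\tau)$. So its solutions $(t,z,\tau)$ form a complex manifold on which $t$ is a local coordinate and the multiplier is holomorphic. Taking fiber products over $t$, we cover the set in question by countably many holomorphic images of second countable manifolds of dimension $D$.
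\end{proof}

The next lemma shows that the multipliers of small cycles move independently. Its proof is a moment argument modeled on Wermer's work on hulls of curves \cite{Wer}.

\begin{lemma}\label{lem:independent}
Suppose that the holonomy of $\omega\in\B_*$ has small cycles. Let $U$ be a small ball around the origin, and let $m\ge1$. For every $\varepsilon>0$ there is a non--empty open set $O\subset\C^m$ with the following property. Each point of $O$ is the tuple of multipliers of $m$ cycles in $U$ of some $\omega'\in\B_*$ with $\|\omega'-\omega\|<\varepsilon$.
\end{lemma}

\begin{proof}
Straightening both separatrices, we get new coordinates on $U$, still denoted $(x,y)$, in which
\[
\omega=g\,\big(x\,dy+y(\alpha+a(x,y))\,dx\big),\qquad g\ne0,\quad |a|<\alpha/2.
\]
Take $r$ such that $U$ contains the bidisc $|x|,|y|\le r$. Choose $m$ distinct periodic orbits of the holonomy on $\{x=r\}$, other than $\{0\}$. Let $n_l$ be their exact periods, and let $z_l$ be a point of the $l$--th orbit. Let $Y(\theta,z)$ be the solution along $x=re^{i\theta}$ with $Y(0,z)=z$. If the orbits are small enough, the curves
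\[
\Gamma_l\colon\ \theta\mapsto\big(re^{i\theta},Y(\theta,z_l)\big),\qquad 0\le\theta\le2\pi n_l,
\]
are disjoint simple cycles contained in $0<|y|<r$. Since $\operatorname{Re}(\alpha+a)>0$, the function $y$ has \emph{negative} winding number along each $\Gamma_l$.

For a small holomorphic form $\eta$ on $U$, let $R_l$ be the return map of $\omega+\eta$ along $\Gamma_l$, and put
\[
\Theta(\eta)=\big(R_l(z_l)-z_l,\ R_l'(z_l)\big)_{1\le l\le m}\in\C^{2m}.
\]
We claim that the differential $d\Theta(0)$ maps the span of the forms $\eta=-gW\,dx$, with $W=x^ny^j$, $n>k$, $j\ge0$, onto $\C^{2m}$.

The variation of $R_l(z)$ in the direction $\eta$ is $iR_l'(z)I_l(z)$, where
\[
I_l(z)=\int_0^{2\pi n_l}\frac{W(re^{i\theta},Y(\theta,z))}{\partial_zY(\theta,z)}\,d\theta.
\]
If the claim fails, there is thus a non--trivial relation $\sum_l\big(a_lI_l(z_l)+b_lI_l'(z_l)\big)=0$, valid for all these $W$. Discard the indices with $a_l=b_l=0$. The relation reads
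\begin{equation}\label{eq:relation}
\sum_l\int_{\Gamma_l}\big(A_lW+b_l\,\partial_yW\big)\,d\theta=0,\qquad A_l=\frac{a_l}{\partial_zY}-\frac{b_l\,\partial_z^2Y}{(\partial_zY)^2}.
\end{equation}
The functions $A_l$ are bounded, and $A_l$ never vanishes if $b_l=0$. For $x=re^{i\theta}$ with $0<\theta<2\pi$, define $M_j(x)$ by
\[
\sum_{j\ge0}\frac{M_j(x)}{w^{j+1}}=x^k\sum_l\sum_{(x,y)\in\Gamma_l}\Big(\frac{A_l}{w-y}+\frac{b_l}{(w-y)^2}\Big).
\]
The reduced denominator of this rational function of $w$ is
\[
\Pi(x,w)=\prod_l\prod_{(x,y)\in\Gamma_l}(w-y)^{e_l}=w^e+\sum_{h<e}\pi_h(x)w^h,
\]
where $e_l=2$ if $b_l\ne0$ and $e_l=1$ otherwise. The $\pi_h$ extend continuously to the whole circle $|x|=r$, and $\pi_0$ has negative winding number.

By \eqref{eq:relation}, $\int_0^{2\pi}x^nM_j\,d\theta=0$ for all $n\ge1$. So $M_j$ is the boundary value of a bounded holomorphic function on $|x|<r$, and the maximum principle gives $|M_j|\le\mathrm{const}\cdot(j+1)r^j$ there. On the circle we have
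\begin{equation}\label{eq:recurrence}
M_{j+e}+\sum_{h<e}\pi_hM_{j+h}=0\qquad(j\ge0),
\end{equation}
and, by Kronecker's criterion, $H=\det(M_{j+h})_{0\le j,h<e}$ does not vanish. Cramer's rule extends each $\pi_h$ to the disc as a quotient of bounded holomorphic functions with denominator $H$. By boundary uniqueness, \eqref{eq:recurrence} holds in the disc.

Where $H(x)\ne0$, the series $\sum M_j(x)w^{-j-1}$ is therefore rational with reduced denominator $\Pi(x,w)$. It converges for $|w|>r$, so the roots of $\Pi(x,\cdot)$ have modulus at most $r$. Hence $\pi_0$ is bounded, and so holomorphic, in the disc. Its boundary values are continuous, so it is continuous on the closed disc, and its winding number is non--negative. This contradiction proves the claim.

The differential $d\Theta(0)$ is continuous for locally uniform convergence on $U$. The forms $\eta$ above are limits of their Taylor polynomials in the original coordinates, and these have zero $k$--jet. So $\Theta$ is a submersion at $0$ on some finite--dimensional space of polynomial forms with zero $k$--jet. By small perturbations in that space we can keep $R_l(z_l)=z_l$ for all $l$, while moving $(R_l'(z_l))_l$ through an open set.
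\end{proof}

\begin{proposition}\label{prop:irrational}
The set $\K_d\cap\B_*$ is nowhere dense in $\B_*$.
\end{proposition}

\begin{proof}
Choose a neighborhood $\Delta$ of the origin on which $\theta_t$ is defined whenever the coordinates of $t$ have modulus less than $d+1$. By the bounds defining $\K_d$, there is a ball $U$ on which all the allowed $g$ are non--vanishing and all the allowed $\phi$ are embeddings into $\Delta$. By Lemma \ref{lem:few}, the multipliers of $m=D+1$ cycles in $U$ of a form in $\K_d$ lie in a fixed subset of $\C^m$ of measure zero, once we add the hyperplanes where a multiplier equals $1$. By Lemmas \ref{lem:cycles} and \ref{lem:independent}, every form in $\B_*$ is a limit of forms with $m$ cycles in $U$ whose tuple of multipliers avoids that set. As $\K_d\cap\B_*$ is closed, the result follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
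In case (a) the germ is equivalent to a polynomial form, by the theorems of Poincar\'e, Dulac and Brjuno. Such a form defines a foliation of the projective plane. In all other cases, after a linear change and multiplication by a constant, one of Propositions \ref{prop:nilpotent}, \ref{prop:resonant} and \ref{prop:irrational} applies. Parts (b) and (c) follow from Lemma \ref{lem:families} and Baire's theorem.
\end{proof}

\begin{remark}
Part (b) also holds in the space of all germs with $k$--jet $\omega_*$, with the norm $\sum|a_{jl}|/(j!\,l!)$ used in \cite{GT}. Indeed, in that space the sets $\K_d$ are closed, the isolated singularities are open, and $\B_*$ is continuously and densely embedded.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Start with a polynomial form $\omega_1$ over $\Q(i)$, of degree at most $k_1\ge k$, that extends $\omega_*$ and whose $k_1$--jet forces an isolated singularity. Suppose that $\omega_d$, of degree at most $k_d$, has been constructed. We have shown that $\bigcup_j\K_j$ is meager in $\B_{k_d}(\omega_d)$, so the closed set $\K_d$ is nowhere dense there. Hence there is a polynomial form $\omega_{d+1}\notin\K_d$ over $\Q(i)$, with $k_d$--jet $\omega_d$, such that $\|\omega_{d+1}-\omega_d\|<2^{-d}$. By compactness of $\K_d$, there is $k_{d+1}>\max(k_d,\deg\omega_{d+1})$ such that no element of $\K_d$ has the same $k_{d+1}$--jet as $\omega_{d+1}$.

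This last property is a first order statement about real numbers with rational parameters, so it is decidable by Tarski's theorem. Thus $(\omega_{d+1},k_{d+1})$ can be found by enumeration. The limit of the $\omega_d$ belongs to $\B$ and to no $\K_d$.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

The normal form used here is that of Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV}. Ram\'{\i}rez \cite{Ram} observed that the reduction to it does not enlarge the field of definition. We redo the reduction over a ring, keeping track of every division.

Put $(f_1,f_2,f_3)=(x,y,x-y)$ and $T=f_1f_2f_3$. Let $R=x\partial_x+y\partial_y$, let $\rho=x\,dy-y\,dx$ be its dual form, and let $X_0=X_{\omega_0}$. Then $\omega_0(R)=T$, and
\[
X_0=x\big(\lambda_2x-(1-\lambda_1)y\big)\partial_x-y\big((1-\lambda_2)x-\lambda_1y\big)\partial_y .
\]
On the line $f_j=0$ we have $\omega_0=\lambda_j(T/f_j)\,df_j$, so the singularity is isolated. We need four facts, valid over any subring of $\C$ containing the $\lambda_j$.

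First, if a 1--form $\eta$ satisfies $\eta(R)=aT$, then $\eta-a\omega_0$ annihilates $R$. Therefore
\begin{equation}\label{eq:saito}
\eta=a\omega_0+b\rho\quad\text{for some } b.
\end{equation}
Second, if $Z$ is a homogeneous vector field of degree $m+1$, then $[R,Z]=mZ$ gives $(\mathcal L_Z\omega_0)(R)=Z(T)+m\,\omega_0(Z)$. Therefore
\begin{equation}\label{eq:lines}
(\mathcal L_Z\omega_0)(R)=(1+m\lambda_j)\,\frac{T}{f_j}\,Z(f_j)\qquad\text{on the line } f_j=0.
\end{equation}
Third, let $v$ be homogeneous of degree $m$. Evaluating on $R$ and $X_0$ shows that $T\,dv=mv\,\omega_0-X_0(v)\rho$. Therefore
\begin{equation}\label{eq:radial}
\mathcal L_{vR}\,\omega_0=(m+3)v\,\omega_0-X_0(v)\,\rho .
\end{equation}
Fourth, for $0\le l\le m$,
\begin{equation}\label{eq:triangular}
X_0(x^ly^{m-l})=(m\lambda_1-l)\,x^ly^{m+1-l}+(m\lambda_2-m+l)\,x^{l+1}y^{m-l}.
\end{equation}
So $v\mapsto X_0(v)$, taken modulo $x^{m+1}$, is triangular with diagonal entries $m\lambda_1-l$.

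In the next two lemmas no $\delta_m$ vanishes, and all formal equivalences have $\phi$ tangent to the identity and $g(0)=1$.

\begin{lemma}\label{lem:existence}
Let $A\subset\C$ be a ring containing the $\lambda_j$, and put $A_m=A[(\delta_1\cdots\delta_m)^{-1}]$. A formal 1--form over $A$ with $2$--jet $\omega_0$ is formally equivalent to a form $\omega_0+\sum_{n\ge2}\beta_nx^n\rho$ with $\beta_n\in A_{n-1}$.
\end{lemma}

\begin{proof}
Suppose that the form is defined over $A_{m-1}$, where $A_0=A$, and is normalized up to degree $m+1$. Let $\eta$ be its homogeneous part of degree $m+2$. Let $Z$ be a homogeneous vector field of degree $m+1$, and $h$ a homogeneous polynomial of degree $m$. Pulling back by $\id+Z$ and multiplying by $1+h$ preserves the lower terms and adds $\mathcal L_Z\omega_0+h\omega_0$ to $\eta$. If $Z$ and $h$ are defined over $A_m$, so is the new form.

The fields $y^{m+1}\partial_x$, $x^{m+1}\partial_y$ and $x^my\,\partial_y$ allow us to prescribe the three restrictions $Z(f_j)|_{f_j=0}$ without any division. By \eqref{eq:lines}, dividing only by the numbers $1+m\lambda_j$, we can make $\eta(R)$ vanish on the three lines. Then $T$ divides $\eta(R)$, and $\eta=a\omega_0+b\rho$ by \eqref{eq:saito}. By \eqref{eq:radial} and \eqref{eq:triangular}, dividing only by the numbers $m\lambda_1-l$, we can add to $Z$ a field $vR$ that reduces $b$ to $\beta_{m+1}x^{m+1}$. Finally we choose $h$ to cancel the multiple of $\omega_0$. All of this is defined over $A_m$, and the successive changes converge formally.
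\end{proof}

\begin{lemma}\label{lem:uniqueness}
If $\omega=\omega_0+\sum_{n\ge2}\beta_nx^n\rho$ and $\omega'=\omega_0+\sum_{n\ge2}\beta'_nx^n\rho$ are formally equivalent, then $\beta_n=\beta_n'$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $\omega'=g\,\phi^*\omega$, where $\phi=\id+Z+\cdots$ and $g=1+h+\cdots$, with $Z$ and $h$ homogeneous of degrees $m+1$ and $m$. This holds for $m=1$. Then
\begin{equation}\label{eq:compare}
\mathcal L_Z\omega_0+h\omega_0=(\beta'_{m+1}-\beta_{m+1})\,x^{m+1}\rho .
\end{equation}
Evaluating on $R$ and using \eqref{eq:lines}, we see that $Z$ is tangent to the three lines. Applying \eqref{eq:saito} to the form dual to $Z$, we get $Z=vR+wX_0$. The form $\mathcal L_{wX_0}\omega_0$ is a multiple of $\omega_0$. So \eqref{eq:radial} and \eqref{eq:compare} give $-X_0(v)=(\beta'_{m+1}-\beta_{m+1})x^{m+1}$. By \eqref{eq:triangular}, $v=0$ and $\beta'_{m+1}=\beta_{m+1}$.

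The time--one flow of $-wX_\omega$ multiplies $\omega$ by a unit equal to $1$ up to terms of order $m$. Composing $\phi$ with this flow, we may assume that $Z=0$. Then \eqref{eq:compare} gives $h=0$, and we can pass from $m$ to $m+1$.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $A\subset\C$ be a finitely generated ring containing numbers $\lambda_1,\lambda_2,\lambda_3\notin\Q$ with sum $1$. For infinitely many primes $p$ there is a homomorphism $\pi\colon A\to\overline{\mathbb F}_p$ with $\pi(\lambda_j)\notin\Fp$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Let $V$ be the irreducible affine variety over $\overline\Q$ whose coordinate ring is generated by $A$ in $\C$. As a function on $V$, each $\lambda_j$ is either an irrational constant or non--constant. In the second case it is non--real on a dense open subset of $V(\C)$. Since $V(\overline\Q)$ is dense in $V(\C)$, we get a homomorphism from $A$ to a Galois number field $K$ under which the $\lambda_j$ have irrational images $\ell_j$.

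Some $\sigma\in\operatorname{Gal}(K/\Q)$ moves all three $\ell_j$. Otherwise the Galois group would be the union of their three stabilizers. By Scorza's theorem \cite{Sco}, a group is the union of three proper subgroups only if these are distinct and of index two. The $\ell_j$ would then generate three distinct quadratic fields, which contradicts $\ell_1+\ell_2+\ell_3=1$.

By Chebotarev's theorem, infinitely many primes $\mathfrak p$ of $K$ have Frobenius element $\sigma$. For all but finitely many of them, the image of $A$ is $\mathfrak p$--integral and $\ell_j^p\equiv\sigma\ell_j\not\equiv\ell_j\pmod{\mathfrak p}$ for all $j$, where $p$ is the residue characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\omega=\omega_0+\sum\beta_nx^n\rho$ be formally algebraizable. By Lemma \ref{lem:families}, $\omega=g\,\phi^*\theta_t$ with $\phi$ tangent to the identity and $g(0)=1$. Then $\theta_t$ has $2$--jet $\omega_0$, and it is defined over the finitely generated ring $A=\Z[t,\lambda_1,\lambda_2]$. Lemmas \ref{lem:existence} and \ref{lem:uniqueness} give \eqref{eq:criterion}.

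Suppose that the form \eqref{eq:exp} is formally algebraizable. Take an odd prime $p$ and a homomorphism $\pi$ as in Lemma \ref{lem:primes}. For $1\le m<p$ we have $m\,\pi(\lambda_j)\notin\Fp$, so $\pi(\delta_m)\ne0$. Hence $\pi$ extends to $A_{p-1}$. But this ring contains $\beta_p=1/p!$, which is absurd.

The form \eqref{eq:sinh} corresponds to $(\lambda_1,\lambda_2,\lambda_3)=(2,1,-2)$ and $\beta_n=1/(2n+1)!$. Here $\delta_m$ is a non--zero integer with no prime factor larger than $2m+1$. Suppose that \eqref{eq:criterion} holds. Only finitely many primes are invertible in $A$. So for a large prime $p=2n+1$ there is a homomorphism from $A$ to a field of characteristic $p$. It extends to $A_{n-1}$, since $p$ does not divide $\delta_1\cdots\delta_{n-1}$. But $A_{n-1}$ contains $\beta_n=1/p!$, which is again absurd.
\end{proof}

\end{document}
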